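# Saturation-Induced Chaos, Phase Locking, and Thermal Control of Hysteresis in a Memristive MEMS Resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a sinusoidally driven resonator in which a TiO₂ memristor shunts an RLC branch containing a doubly clamped microbeam. Recent simulations reported quasi-periodicity and chaos, no phase locking, and a hysteresis maximum near 407 K. We prove that, throughout the tabulated parameter range and at every drive amplitude, all solutions of the physical model lock exponentially to the drive period. We then show that the same circuit is chaotic in another regime, although every element is passive. The mechanism is saturation of the memristor state. For negligible inductance and beam back-action and a large OFF resistance, we obtain the global phase diagram in terms of a scaled ON resistance $\delta$ and a scaled switching flux $\Phi$. Every trajectory has a positive Lyapunov exponent when $\delta<\pi/2$ and $2(\sin\delta-\delta\cos\delta)<\Phi<2$, and every trajectory locks on either side of this window. A topological horseshoe persists in the full electromechanical system. The phase diagram gives an explicit temperature window for chaos. We also bound the hysteresis area at all amplitudes and identify the small-signal thermal optimum with an impedance-matching condition.

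## 1. Introduction

A current-carrying microbeam in a magnetic field couples mechanical motion to an electrical circuit [1]. At small deflection the beam is linear, so any complex response must come from another element. A memristor [2] is a natural candidate. In the HP model [3] its resistance depends on the position of a doping front, which moves with the current until it reaches an end of the film.

Many chaotic memristive circuits are known. Standard examples use local activity [4,5], for which there is a computer-assisted proof of chaos [6], or a second-order internal state [7]. The elementary HP memristor–capacitor circuit was studied in [8], and chaos was reported in it under two-frequency forcing [9]. Chaos under a single sinusoid was observed in a memristor–RC circuit by simulation and with a discrete-component emulator [10]. Recent work treats stationary harmonic responses [11] and mixed potentials for memristive RLC networks [12]. We know of no earlier proof of chaos, or exact chaos threshold, for one passive HP memristor driven by one sinusoid.

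Koudafokê, Njougouo, Cerdeira and Miwadinou [13,14] coupled an HP memristor to a microbeam and an RLC circuit, with a temperature-dependent hopping conductivity. Their evidence is numerical. In [14] they report quasi-periodic and chaotic regimes without phase locking, dependence on the initial state, and an optimal temperature for hysteresis. Here we determine which of these properties follow from the equations, and where chaos does occur.

We obtain four results. First, an explicit inequality guarantees global phase locking at all amplitudes, and it holds over the whole tabulated range of [14] (Theorem 1). Second, chaos requires repeated saturation. Without saturation, a conserved quantity selects the periodic state and the largest Lyapunov exponent is zero (Theorem 2). Third, and principally, saturation creates chaos without any stable periodic orbit in a window with asymptotically exact boundaries (Theorem 3), and a horseshoe survives in the full resonator (Theorem 4). Finally, temperature can move the device across this window, whereas the hysteresis area of the device in [14] follows the inverse conductivity to within 5% (Theorem 5).

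Sec. 2 sets up the model and proves locking. Sec. 3 treats the unsaturated dynamics, Sec. 4 establishes chaos, and Sec. 5 gives the thermal consequences. Sec. 6 states the limits of the results.

## 2. Resonator Model and Phase-Locking Analysis

### 2.1. Temperature-Dependent Memristor Law

Let $w\in[0,D]$ be the doped width and $\mu_v$ the ionic mobility. Put $Q_D=D^2/(\mu_vR_{\rm on})$ and $x=Q_Dw/D$. The memristor voltage $v$ and current $i$ satisfy

$$v=M(x)\,i,\qquad M(x)=R_{\rm off}-kx,\qquad k=\frac{R_{\rm off}-R_{\rm on}}{Q_D},\tag{1}$$

$$\dot x=\begin{cases}0,&x=0,\ i<0\quad\text{or}\quad x=Q_D,\ i>0,\\ i,&\text{otherwise.}\end{cases}\tag{2}$$

We call $x=0$ the OFF wall and $x=Q_D$ the ON wall.

As in the derivation of Eq. (A.7) of [14], $R_{\rm on}$ and $R_{\rm off}$ are constant in time. They equal $d_{\rm on}/(\sigma A_m)$ and $d_{\rm off}/(\sigma A_m)$, where $A_m$ is the film area, $0<d_{\rm on}<d_{\rm off}\le D$, and $\sigma(T)$ is the hopping conductivity. Since $\mu_v\propto\sigma$ in [14], the charge $Q_D$ is independent of $T$, while $M$ and $k$ are proportional to $1/\sigma(T)$.

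If $\dot q=i$, then $p=q-x$ is the output of a play operator [15]. Over an interval on which $q$ is monotone, $p$ is replaced by its projection onto the final position of $[q-Q_D,q]$. This operator is Lipschitz in the supremum norm. Picard iteration therefore gives existence, uniqueness and continuous dependence for the systems below.

### 2.2. Governing Equations and a Damping Estimate

The beam has length $L$, cross-section $A$, density $\rho$, resistivity $\mu$, resistance $r_b=\mu L/A$ and deflection $u$, and it lies in a field $B$. Its natural frequency is $\omega_b$ and its damping rate is $\gamma=\omega_b/Q$, with $Q\ge1$. The branch also contains a coil $(L_0,r_0)$ and a capacitor $C_0$ with charge $q_C$. Define

$$z=\frac{16BA}{15\mu}u,\qquad q_b=q_C-z,\qquad b=\frac{16B^2L}{15\mu\rho},\qquad r=r_b+r_0 .$$

Eqs. (8) and (10) of [14] and Kirchhoff's current law become

$$\begin{aligned}
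L_0\ddot q_b+(r+L_0b)\dot q_b+q_b/C_0&=v+c_1\dot z+c_0z,\\
\ddot z+\gamma\dot z+\omega_b^2z&=b\,\dot q_b,\\
q=(I_0/\omega_0)\sin\omega_0t-q_b,\qquad i&=\dot q,
\end{aligned}\tag{3}$$

where $c_1=L_0\gamma-r_0$ and $c_0=L_0\omega_b^2-1/C_0$. The drive period is $P=2\pi/\omega_0=1/f_0$. Set

$$X=r_0+2L_0\omega_b+\frac1{C_0\omega_b},\qquad r_*=r-\frac{3bX}{\gamma}.$$

**Lemma 1.** *If a measurable function $m(t)$ takes values in a compact subset of $(-r_*,\infty)$, then the system*

$$L_0\ddot\xi+(r+L_0b+m)\dot\xi+\xi/C_0=c_1\dot\zeta+c_0\zeta,\qquad \ddot\zeta+\gamma\dot\zeta+\omega_b^2\zeta=b\dot\xi\tag{4}$$

*is uniformly exponentially stable.*

*Proof.* Let $n^2=\dot\zeta^2+\omega_b^2\zeta^2$ and

$$V_b=\tfrac12\left[\dot\zeta^2+\gamma\zeta\dot\zeta+(\omega_b^2+\gamma^2/2)\zeta^2\right].$$

Then $\dot V_b=b\dot\xi(\dot\zeta+\gamma\zeta/2)-\gamma n^2/2$. Also $|\dot\zeta+\gamma\zeta/2|\le3n/2$ and $|c_1\dot\zeta+c_0\zeta|\le Xn$. Hence $V=\frac12(L_0\dot\xi^2+\xi^2/C_0)+\frac{2X}{3b}V_b$ obeys

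$$\dot V\le-(r+m)\dot\xi^2+2X|\dot\xi|n-\frac{\gamma X}{3b}n^2 .$$

This is uniformly negative definite in $(\dot\xi,n)$. Adding a small multiple of $L_0\xi\dot\xi$ to $V$ supplies a negative $\xi^2$ term, and the new cross terms are absorbed because $m$ is bounded. ∎

### 2.3. Parameter-Space Analysis

Define

$$\eta=\frac{7b}{\gamma},\qquad \nu=\frac{2R_{\rm off}}{(1-\eta)r},\qquad \Gamma=\frac{R_{\rm off}}{1-\eta}\left(\frac{50}{r}+24f_0C_0\right).$$

**Theorem 1.** *Suppose $r_*>0$, $r^2>4L_0/C_0$, $\eta<1$ and $\Gamma<1$. For every $I_0>0$, every $Q_D>0$ and every initial state, the solution of (1)–(3) converges exponentially to a $P$-periodic solution.*

Stability criteria for hysteresis in a feedback loop are classical [16]. The point here is a bound independent of amplitude, although $v$ is the product of a hysteretic state and a current.

*Proof.* Lemma 1 with $m=M(x(t))$ and the bounded forcing $MI_0\cos\omega_0t$ shows that solutions are bounded.

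*Step 1: the linear branch.* By Lemma 1 with $m=0$, we have $q_b=h*v$ and $\dot q_b=\dot h*v$ up to exponentially decaying terms. The Laplace transform of $h$ is $1/(sZ)$, where

$$Z=Z_1\left[1+\left(1-\frac{r_b}{Z_1}\right)H\right],\qquad Z_1=r+sL_0+\frac1{sC_0},\qquad H=\frac{bs}{s^2+\gamma s+\omega_b^2}.$$

By overdamping, the impulse response $h_1$ of $1/(sZ_1)$ is nonnegative and unimodal, with integral $C_0$. The inequality $L_0\dot h_1+rh_1\le1$ gives $h_1\le1/r$, so $\|\dot h_1\|_1\le2/r$. The impulse response of $H$ is bounded by $(2/\sqrt3)be^{-\gamma t/2}$, so that of $(1-r_b/Z_1)H$ has $L^1$ norm at most $\eta$. A Neumann series yields

$$\|h\|_1\le\frac{C_0}{1-\eta},\qquad \|\dot h\|_1\le\frac{2}{(1-\eta)r}.\tag{5}$$

*Step 2: the current waveform.* Put $e=i-I_0\cos\omega_0t$. By (5), $\limsup|e|\le\nu\limsup|i|$. Since $\nu<1/25$, the current changes sign in every late period.

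When $\dot x\ne0$, the charge passed since the last zero of $i$ is at most $Q_D$. Thus $i^2\le2Q_D\sup|\dot i|$, with the supremum taken since that zero. From $\dot v=M\dot i-ki\dot x$ we get $\limsup|\dot v|\le3R_{\rm off}\limsup|\dot i|$. Applying (5) again gives

$$\limsup\frac{|e|}{I_0}\le\nu_0:=\frac{\nu}{1-\nu},\qquad \limsup\frac{|\dot e|}{\omega_0I_0}\le\nu_1:=\frac{3\nu}{1-3\nu}.\tag{6}$$

As $\nu_0<0.05$ and $\nu_1<0.14$, the current has exactly two zeros in each late interval $\mathcal I_n=[nP,(n+1)P]$. Consequently $\int_{\mathcal I_n}|\dot x|\le3Q_D$.

*Step 3: comparison of successive periods.* Write $\Delta F(t)=F(t+P)-F(t)$. Let $\Lambda_1$ and $\Lambda_2$ advance $p$ over $[t-P,t]$ and $[t,t+P]$, using a common partition into monotone pieces. A composition of projections onto real intervals is again such a projection, so it is idempotent. Therefore $\Lambda_1p(t)=p(t)$, whereas $\Lambda_2p(t)=p(t+P)$. The two maps differ by at most $\max_{[t-P,t]}|\Delta q|$, so

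$$|\Delta x(t)|\le2\max_{[t-P,t]}|\Delta q|.\tag{7}$$

Moreover, almost everywhere,

$$|\Delta v|\le R_{\rm off}|\Delta i|+k|\Delta x|\left(|\dot x(t)|+|\dot x(t+P)|\right).\tag{8}$$

If $\dot x=i$ at either time, (8) follows by expanding the difference of the products $Mi$ with that current as the factor of $\Delta x$. Otherwise the state is held at a wall at both times. At the same wall, $\Delta x=0$. At opposite walls the currents have opposite signs, so $|\Delta v|\le R_{\rm off}|\Delta i|$.

*Step 4: closing the loop.* Let $a_n=\max_{\mathcal I_n}|\Delta q|$, so that $a_n\le\int_{\mathcal I_n}(f_0|\Delta q|+|\Delta i|)$. For large $n$, (7) and (8) give

$$\int_{\mathcal I_n}|\Delta v|\le R_{\rm off}\left[\int_{\mathcal I_n}|\Delta i|+12(a_n+a_{n-1})\right].$$

Up to decaying terms, $\Delta q=-h*\Delta v$ and $\Delta i=-\dot h*\Delta v$. Multiply by $e^{\beta nP}$, sum over $n$, and use Young's inequality and (5). For $S_N=\int_0^{NP}e^{\beta t}|\Delta v|\,dt$ this yields

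$$S_N\le C+(\Gamma+o(1))S_N\qquad(\beta\to0),$$

with $C$ and the $o(1)$ term independent of $N$. Hence $S_N$ is bounded for some $\beta>0$. By stability of the branch and (7), the period differences of all state variables decay exponentially. The stroboscopic states therefore converge exponentially to a fixed point of the period map. ∎

The Appendix shows that the hypotheses hold, with $\Gamma<0.43$, for the data of [14] throughout

$$200\le T\le450\ {\rm K},\qquad150\le L\le300\ \mu{\rm m},\qquad D\le30\ {\rm nm},\qquad f_0\le80\ {\rm kHz}.\tag{9}$$

In this range the model has no chaotic, quasi-periodic or subharmonic regime, whatever the ratio $\omega_0/\omega_b$.

## 3. Origin of Nonlinear Complexity and Initial-State Dependence

Eq. (A.7) of [14] omits the walls and differentiates the voltage law. It has the form

$$\dot\phi_m=v,\qquad \dot v=\frac{d}{dt}(Mi),\qquad M=M_0-kq,\tag{10}$$

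with $M_0=R_{\rm off}$. Thus $E=v-Mi$ is conserved, and only $E=0$ satisfies the memristor law. The next result combines the flux–charge method [17] with the classical uniqueness argument for dissipative networks [18]. It requires neither overdamping nor a small $R_{\rm off}$.

**Theorem 2.** *Let $M_0$ be arbitrary. Consider a solution of (3) and (10) along which $M$ eventually stays in a compact subset of $(-r_*,\infty)$. Then $(q_b,\dot q_b,z,\dot z,v)$ converges exponentially to a $P$-periodic function. Two such solutions with the same $E$ have the same limit. The largest Lyapunov exponent is exactly zero.*

*Proof.* Take two such solutions with the same $E$, and mark their differences by tildes. Since $M$ is affine in $q$,

$$\tilde v=-\frac d{dt}(m\tilde q_b),\qquad m=\tfrac12(M_1+M_2).$$

Choose primitives $\zeta$ of $\tilde z$ and $\xi$ of $\tilde q_b$. Fix their constants so as to cancel the integration constants, first in the beam equation and then in the circuit equation. The pair $(\xi,\zeta)$ solves (4), so the differences decay exponentially. Applying this to a solution and its translate by $P$ gives the periodic limit.

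The same transformation, with $m=M$, shows that the variational equations at fixed $E$ are uniformly exponentially stable. A change in $E$ adds a constant forcing and has a bounded response. The variation of $\phi_m$ therefore grows at most linearly. A constant shift of $\phi_m$ has exponent zero. ∎

If $r_*>0$, a solution of (1)–(3) that fails to lock must therefore saturate at arbitrarily late times. Removing the walls does not give a physical route to chaos either. In the range (9) we have $r_*>400R_{\rm off}$, so a bounded unlocked solution of (10) would repeatedly need a doped width above $400D$.

Theorem 2 also shows that a zero exponent does not diagnose quasi-periodicity in this model, and that the initial state selects the periodic response through $E$.

These conclusions concern the dimensional equations. The scaled Eq. (11) of [14] is not equivalent to them as printed, because one coefficient $I_0^*$ replaces both $I_0/\omega_0$ and $I_0\omega_0$. Its output current is also a multiple of $v/M=i+E/M$, which is singular at zeros of $M$ when $E\ne0$. We have not determined what produced the positive exponents reported there.

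## 4. Saturation-Induced Bifurcation Structure

### 4.1. Switching Flux as the Organizing Parameter

First set $L_0=b=0$ and $z=0$. Let $U=I_0\sqrt{r^2+(\omega_0C_0)^{-2}}$. Measure $q$ and $x$ in units of $C_0U$, and let $\tau$ be $\omega_0t$ with a suitable phase shift. Then (3) becomes

$$R(x)\,\dot q=\sin\tau-q,\qquad0\le x\le W=\frac{Q_D}{C_0U},\tag{11}$$

together with (2). The function $R$ decreases linearly from $1/\varepsilon$ to $\delta$. The three parameters are

$$\varepsilon=\frac1{\omega_0C_0(r+R_{\rm off})},\qquad\delta=\omega_0C_0(r+R_{\rm on}),\qquad\Phi=\int_0^WR\,dx=\frac{\omega_0Q_D}{2U}(2r+R_{\rm on}+R_{\rm off}).$$

Note that $W\le2\Phi\varepsilon$. Define $\Phi_c(\delta)=2(\sin\delta-\delta\cos\delta)$ for $\delta\le\pi/2$, and $\Phi_c(\delta)=2$ otherwise. For $0<\Phi<2$, let $\vartheta\in(0,\pi/2)$ solve $\Phi_c(\vartheta)=\Phi$, and put

$$q_c=\cos\vartheta,\qquad\kappa=2\vartheta/\delta .$$

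Thus $\Phi>\Phi_c(\delta)$ is equivalent to $\kappa>2$. Let $f(y)$ be the value of $q(2\pi)$ for the initial data $q(0)=y$, $x(0)=0$.

**Theorem 3.** *Fix $\delta,\Phi>0$. The following statements hold for all sufficiently small $\varepsilon$.*

*(a) If $\Phi<\Phi_c(\delta)$, a single $2\pi$-periodic solution of (11) attracts every solution.*

*(b) If $\Phi_c(\delta)<\Phi<2$, there is an $f$-invariant interval $J$ such that every solution has $x(2\pi n)=0$ and $q(2\pi n)\in J$ for all large $n$. The map $f|_J$ is continuous and unimodal, and for some $c>0$,*

$$|(f^n)'(y)|\ge c\,e^{\lambda_\varepsilon n}\quad(y\in J,\ n\ge1),\qquad\lim_{\varepsilon\to0}\lambda_\varepsilon=\frac{\ln(\kappa-1)}{\kappa}>0.\tag{12}$$

*One-sided derivatives are used at corners. Every trajectory thus has a positive lower Lyapunov exponent, and no periodic orbit of any period is stable.*

*(c) If $\Phi>2$, every solution converges to a $2\pi$-periodic solution.*

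*The smallness condition on $\varepsilon$ is uniform on compact subsets of each region.*

### 4.2. Return Map and Lyapunov Analysis

We prove Theorem 3 in five steps. All estimates are locally uniform in $(\delta,\Phi)$.

*Step 1: flux balance.* Up to a decaying term, $q$ is a weighted average of past values of $\sin\tau$, with weights bounded below on the last period. Hence $|q|<1$ eventually. At a zero of $\sin\tau-q$, the derivative of that function is then $\cos\tau\ne0$. In each cycle $q$ therefore has one minimum $\tau_1\in(-\pi/2,\pi/2)$ and one maximum $\tau_2\in(\pi/2,3\pi/2)$, modulo $2\pi$.

Let $\varphi=G(x)=\int_0^xR$, so that $0\le\varphi\le\Phi$. On any time interval, let $\Pi_+$ and $\Pi_-$ be the absolute charges passed at the ON and OFF walls. With brackets denoting increments,

$$\int(\sin\tau-q)\,d\tau=[\varphi]+\delta\Pi_+-\Pi_-/\varepsilon,\qquad[q]=[x]+\Pi_+-\Pi_- .\tag{13}$$

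In one cycle, $\Pi_-\le4\pi\varepsilon$.

*Step 2: an absorbing interval for $\Phi<2$.* The function $g(y)=\int_0^{2\pi}(\sin\tau-y)_+\,d\tau$ is convex and nonincreasing, with $g(q_c)=\Phi$ and $g'(q_c)=-2\vartheta$. Since $q$ increases on $[\tau_1,\tau_2]$ and equals $\sin\tau$ at both ends,

$$g(q(\tau_2))\le\varphi(\tau_2)-\varphi(\tau_1)+\delta\Pi_+\le g(q(\tau_1)).\tag{14}$$

In the left inequality, use $q(\tau_2)\le q(\tau_1)+W+\Pi_+$ and bound $g$ below by its tangent at $q_c$. This gives

$$\Pi_+\ge\frac{\kappa}{1+\kappa}\left(q_c-q(\tau_1)-W\right).\tag{15}$$

The successive minima $m_n$ of $q$ consequently satisfy

$$q_c-m_{n+1}\le\frac{q_c-m_n}{1+\kappa}+2W+4\pi\varepsilon .$$

Thus eventually $q\ge q_c-K_1\varepsilon>0$, with $K_1$ independent of $\varepsilon$.

When $q>0$ on $[\pi,2\pi]$, it decreases there, and the flux integral over that interval is below $-2<-\Phi$. Hence $x(2\pi)=0$. Every solution is therefore eventually governed by $f$.

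For $y\in[q_c/2,1)$ we have $\varphi(\tau_1)=0$ and $y-\pi\varepsilon\le q(\tau_1)\le y$. The right inequality in (14) gives

$$\delta\Pi_+\le2\pi(q_c+\pi\varepsilon-y)_+ .\tag{16}$$

Always $f(y)\le y+\Pi_+$. If $\Pi_+=0$, then (13) gives

$$f(y)=y-\varepsilon\int_0^{2\pi}q\,d\tau=y-2\pi\varepsilon y+O(\varepsilon^2).\tag{17}$$

Iterates above $q_c+\pi\varepsilon$ therefore fall by at least $\pi q_c\varepsilon$. Those in $[q_c-K_1\varepsilon,\,q_c+\pi\varepsilon]$ rise by at most $O(\varepsilon)$. All orbits eventually remain in

$$\mathcal N=[q_c-K\varepsilon,\ q_c+K\varepsilon],$$

where $K$ is any sufficiently large constant independent of $\varepsilon$.

*Step 3: the slopes of $f$.* Extend $G$ to a $C^1$ function on $\mathbb R$, with slope $1/\varepsilon$ below $0$ and slope $\delta$ above $W$. On a monotone half-cycle, let $p$ be the initial value of $q-x$. Whether or not a wall is reached, $\psi=G(q-p)$ solves

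$$\dot\psi=\sin\tau-p-G^{-1}(\psi).\tag{18}$$

Suppose the half-cycle leaves a wall at a turning time $s$. Since $\dot\psi(s)=0$, a shift of $s$ has no first-order effect. Differentiating (18) gives

$$\frac{\partial\psi}{\partial p}=-\chi(s,\tau),\qquad\frac{\partial q}{\partial p}=1-\frac{\chi(s,\tau)}{R},\qquad\chi(s,\tau)=\int_s^\tau\exp\left(-\int_{s'}^\tau\frac{d\tau'}R\right)ds'.$$

On $[0,\tau_1]$ the state is at the OFF wall, so $dq(\tau_1)/dy=e^{-\varepsilon\tau_1}$. Hence $\psi(\tau_2)$ strictly decreases with $y$. By (15) and (16), it equals $\Phi$ at a unique point $y_*\in[q_c-W,\,q_c+\pi\varepsilon]$.

For $y<y_*$, charge passes at the ON wall and (18) restarts at $\tau_2$ with $p=q(\tau_2)-W$. For $y>y_*$, the same $p$ serves on all of $[\tau_1,2\pi]$. Therefore

$$f'(y)=\begin{cases}e^{-\varepsilon\tau_1}\left[1-\chi(\tau_1,\tau_2)/\delta\right]\left[1-\varepsilon\chi(\tau_2,2\pi)\right],&y<y_*,\\[2pt] e^{-\varepsilon\tau_1}\left[1-\varepsilon\chi(\tau_1,2\pi)\right],&y>y_* .\end{cases}$$

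Each branch is $C^1$ up to $y_*$, and $0<\chi\le2\pi$.

For $y\in\mathcal N$, (16) shows that $q=q_c+O(\varepsilon)$ throughout the cycle. Thus $\tau_1\to\pi/2-\vartheta$ and $\tau_2\to\pi/2+\vartheta$ uniformly. Between these times, $\varphi$ converges uniformly to $\int_{\pi/2-\vartheta}^\tau(\sin s-q_c)\,ds$, which is below $\Phi$ except at the right endpoint. Linearity of $R(x)$ gives

$$R^2=\delta^2+(\varepsilon^{-2}-\delta^2)(1-\varphi/\Phi).$$

So $1/R\le1/\delta$ everywhere, and $1/R\to0$ uniformly away from that endpoint. It follows that $\int_{\tau_1}^{\tau_2}d\tau/R\to0$ and $\chi(\tau_1,\tau_2)\to2\vartheta$. Uniformly on $\mathcal N$,

$$f'\to1-\kappa\quad(y<y_*),\qquad f'\to1\ \text{ with }\ f'<1\quad(y>y_*).\tag{19}$$

*Step 4: parts (a) and (b).* If $\kappa<2$, then (19) and compactness give $\sup_{\mathcal N}|f'|<1$. All orbits eventually remain in $\mathcal N$, so they converge to one fixed point. This proves (a).

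Let $\kappa>2$. By (17), $\ell=y_*-f(y_*)=2\pi q_c\varepsilon+O(\varepsilon^2)$ is positive. In the coordinate $Y=(y-y_*)/\ell$, (19) shows that $f$ is

$$Y\mapsto Y-1+\kappa\max(-Y,0)+o(1),\tag{20}$$

with minimum exactly $-1$ at $Y=0$. The limit is a skew tent map, the border-collision normal form [19]. Let $J$ be the interval $-1\le Y\le\kappa$, which lies in $\mathcal N$ for large $K$. By (20), $J$ is invariant and every orbit enters it.

Suppose $n_-$ of $n$ consecutive iterates in $J$ have $Y<0$. Summing (20) and using $Y\ge-1$ gives

$$-(\kappa+1)\le-n(1-o(1))+\kappa n_- .$$

Each of these $n_-$ steps has a slope of modulus $\kappa-1+o(1)$. Every other step has a slope of modulus at least $1-o(1)$. Multiplying the slopes proves (12).

*Step 5: part (c).* Since $(G^{-1})'\ge\varepsilon$, Eq. (18) has for each $p$ a unique, globally attracting periodic solution $\psi_p$. It depends continuously on $p$ and tends to $\mp\infty$ as $p\to\pm\infty$. The associated charge $q=p+G^{-1}(\psi_p)$ has zero mean. As long as $\psi_p\le\Phi$,

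$$\operatorname{osc}q\le W+\varepsilon\operatorname{osc}\psi_p,\qquad\operatorname{osc}\psi_p\le2+2\pi\operatorname{osc}q,$$

so $\operatorname{osc}\psi_p\le2+O(\varepsilon)<\Phi$. Lowering $p$ from large values, we reach a value $p_*$ whose solution $\varphi_*$ has minimum $0$ and maximum below $\Phi$.

Now write $p=q-x$ along an arbitrary solution, and suppose this solution travels from the ON wall to the OFF wall. At its first meeting with $\varphi_*$, the left derivative of $\varphi-\varphi_*$ is $p_*-p\le0$. From then on, put

$$d_1=\varphi_*-\varphi,\qquad d_2=(p-p_*)/\varepsilon-d_1,\qquad G^{-1}(\varphi_*)-x=(\varepsilon+\alpha)d_1,$$

where $0\le\alpha\le1/\delta$. Initially $d_1=0$ and $d_2\ge0$. Until the ON wall is reached again, $\dot d_2=\alpha d_1-\varepsilon d_2$. Wherever $d_1<0$, the state is away from both walls and $\dot d_1=\varepsilon d_2-\alpha d_1$. The sum of the negative parts of $d_1$ and $d_2$ is therefore nonincreasing, so it stays zero. Hence $\varphi\le\varphi_*<\Phi$ forever.

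Every solution thus eventually uses at most one wall. Then $p$ is monotone and bounded, so $p\to p_\infty$ and $\dot p\in L^1$. Comparing

$$\dot\varphi=\sin\tau-p-G^{-1}(\varphi)-R\dot p$$

with the contracting equation (18) gives $\varphi-\psi_{p_\infty}\to0$. The limit lies in $[0,\Phi]$, so it is a periodic solution of (11). ∎

The mechanism is overcorrection. Charge leaks at the OFF wall until the forward flux is large enough to reach the ON wall. A charge deficit then produces a pulse $\kappa$ times as large as the deficit. For $\kappa>2$ the overshoot exceeds the original error.

### 4.3. Chaos in the Full Electromechanical Resonator

**Theorem 4.** *Fix parameters as in Theorem 3(b), and any $\omega_b\ge\gamma>0$. For all sufficiently small $L_0>0$ and $b>0$, an iterate of the period map of (1)–(3) has a compact invariant set semiconjugate to the full shift on two symbols. Every periodic symbol sequence is realized by a periodic solution. These properties persist under small changes of all parameters. In particular, the resonator has positive topological entropy on an open parameter set.*

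*Proof.* We use two results of Misiurewicz and Szlenk [20] on continuous piecewise monotone interval maps. The entropy equals $\max\{0,\lim n^{-1}\ln\operatorname{Var}f^n\}$. If it is positive, then for arbitrarily large $s$ some iterate maps each of $s$ subintervals of an interval $\mathcal H$, with disjoint interiors, over $\mathcal H$.

By (12), these results apply to $f|_J$. Take $s\ge5$, with iterate $f^N$, and keep the second and fourth subintervals. After shrinking them, we have disjoint intervals $J_0,J_1\subset\operatorname{int}\mathcal H$, each having its endpoints mapped to opposite ends of $\mathcal H$. We continue this configuration by a covering argument of the kind used in [21].

On the section $\tau=0$, consider initial data with $q\in\mathcal H$ and the other variables in the compact convex set

$$\mathcal K=\{0\le x\le\varepsilon_1,\quad V_b(z,\dot z)\le\varepsilon_1,\quad|\dot q_b|\le K_2\}.$$

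First let $L_0=b=0$, so that $\dot q_b$ is determined by the other variables. The beam decays freely and adds a small forcing to (11). For small $\varepsilon_1$, the final value of $q$ is uniformly close to $f^N(q)$, and $V_b$ has strictly decreased from the level $\varepsilon_1$. The final $x$ is zero, because the unperturbed solution ends with an interval on which $x=0$ and $\dot q<0$ strictly. Fix such an $\varepsilon_1$.

For $0<L_0\le1$ and $b\le1$, the first equation of (3) gives

$$|\dot q_b(t)|\le K_2e^{-rt/L_0}+C\Big(1+\sup_{[0,t]}|(q_b,z,\dot z)|\Big).$$

If $K_2L_0\le1$, Gronwall's inequality bounds the last term over $N$ periods by a constant $C_*$ independent of $K_2$, $L_0$ and $b$. Choose $K_2=2C_*$.

As $L_0,b\to0$, every sequence of these solutions has a subsequence on which $(q_b,x,z,\dot z)$ converges uniformly and $\dot q_b$ converges weakly. The term $L_0\ddot q_b$ tends to zero in distributions, so the limit is a solution with $L_0=b=0$. Consequently, for small $L_0$ and $b$, the $N$-period map $F=(F_1,F_2)$ has $F_2(J_j\times\mathcal K)\subset\mathcal K$. Its charge component $F_1$ sends the two end faces of each box $J_j\times\mathcal K$ strictly to opposite sides of $J_0\cup J_1$. The margins are strict, so both properties are open in the parameters.

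Given a cyclic word $(j_m)$, map $\prod_m(J_{j_m}\times\mathcal K)$ into itself by

$$(y_m,\mathbf u_m)\mapsto\Big(\operatorname{proj}_{J_{j_m}}\big[y_m-s_m\big(F_1(y_m,\mathbf u_m)-y_{m+1}\big)\big],\ F_2(y_{m-1},\mathbf u_{m-1})\Big),$$

where $s_m=\pm1$ is the orientation in which $F_1$ maps the end faces. Brouwer's theorem gives a fixed point. The face condition prevents any $y_m$ from being an endpoint, so this fixed point is a periodic orbit with the prescribed itinerary. The closure of all these orbits is compact and invariant, and its itinerary map is continuous and onto. ∎

## 5. Thermal Control of Chaos and Memristive Hysteresis

In the regime of Theorem 3,

$$\Phi=\frac{2\sigma_c}{\sigma(T)}\,(1+O(\varepsilon)),\qquad\sigma_c=\frac{\omega_0Q_Dd_{\rm off}}{4A_mU}.$$

For $\delta<\pi/2$, the chaotic window as $\varepsilon\to0$ is therefore

$$\sigma_c<\sigma(T)<\frac{\sigma_c}{\sin\delta-\delta\cos\delta}.\tag{21}$$

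If $r$ is independent of temperature and $R_{\rm on}\ll r$, both bounds are constants. Heating then takes the circuit from locking to chaos and back to locking. For $\delta=1$, the window spans a conductivity ratio of about $3.3$. Since $\Phi\propto1/I_0$, the drive amplitude crosses the same window.

For a periodic orbit, let $A_{\rm hyst}$ be the sum of the two lobe areas $|\int v\,di|$. Integration by parts between zeros of $i$ gives

$$A_{\rm hyst}=\frac k2\oint i^2\,|dx|.\tag{22}$$

For an imposed sinusoidal current with charge amplitude $a$ (compare [22]), this equals

$$A_0(a)=k\omega_0^2\left(aS^2-S^3/3\right),\qquad S=\min(2a,Q_D).$$

By Sec. 2.1, $A_0$ is exactly proportional to $1/\sigma(T)$.

**Theorem 5.** *Under the hypotheses of Theorem 1, every periodic orbit, saturated or not, satisfies*

$$(1-7\nu)^3\le\frac{A_{\rm hyst}}{A_0(I_0/\omega_0)}\le(1+7\nu)^3 .$$

*Proof.* Use units with $I_0=\omega_0=1$. On a periodic orbit, (6) holds at all times. Let a positive half-cycle begin at $t_0$, and let $s$ be the charge passed since then. We have

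$$\dot i+s=-\sin t_0+\dot e+\int_{t_0}^te\,dt',\qquad|\cos t_0|\le\nu_0 .$$

Since $\nu<1/25$,

$$|\dot i+s-1|\le\nu_0^2+\nu_1+(\pi+2\arcsin\nu_0)\nu_0\le7\nu .$$

Put $a_\pm=1\pm7\nu$. Integrating $d(i^2/2)/ds=\dot i$ gives

$$2a_-s-s^2\le i^2\le2a_+s-s^2 .$$

The same bounds hold on the negative half-cycle, and the total charge swing $\Sigma$ lies in $[2a_-,2a_+]$. By periodicity, $x$ moves during exactly the first $\min(\Sigma,Q_D)$ of each swing. Eq. (22) now gives $A_0(a_-)\le A_{\rm hyst}\le A_0(a_+)$. The claim follows because $0\le d\ln A_0/d\ln a\le3$. ∎

For the configuration $L=300\ \mu$m, $D=25$ nm of [14], we have $\nu\le2.1\times10^{-3}$ over 200–450 K. The physical loop area is therefore a constant times $1/\sigma(T)$, to within 5%. Its value at 407 K is less than a quarter of its value at 200 K, so 407 K is not an optimum.

An optimum does appear when the memristor is comparable to its load. For small $I_0$ about an interior rest state, the current amplitude is $I_0|Z/(Z+M)|$ to leading order, with $Z$ evaluated at the drive frequency. By (22),

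$$A_{\rm hyst}=\frac{4kI_0^3}{3\omega_0}\left|\frac{Z}{Z+M}\right|^3(1+O(I_0)).$$

At fixed load, $k\propto M\propto1/\sigma$. The leading term is thus proportional to $M/|Z+M|^3$, whose unique maximum lies at

$$M_{\rm opt}=\tfrac14\left(\sqrt{(\operatorname{Re}Z)^2+8|Z|^2}-\operatorname{Re}Z\right)\ge\tfrac12|Z| .$$

In the range (9), this exceeds the available memristance by more than two orders of magnitude.

## 6. Conclusion

The memristive resonator locks to its drive throughout the tabulated parameter range of [14]. It becomes chaotic when a large OFF resistance and a small ON-state loop resistance let saturation overcorrect the stored charge. In the large-OFF-resistance limit, the switching flux determines a global phase diagram with explicit boundaries, and (21) expresses these boundaries as a thermal design rule.

Two limits remain. The required smallness of $\varepsilon$, $L_0$ and $b$ is not quantified. Chaos for every initial state is proved for the reduced circuit, whereas for the full resonator we prove a horseshoe, which need not be attracting.

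## Appendix. Parameter Bounds

All values follow by direct substitution from Tables 1 and 2 of [14]. No simulations were performed.

In S/cm, the conductivity is

$$\sigma(T)=1.53\times10^6\,T^{-0.52}e^{-(2.41\times10^6/T)^{0.26}}+30.32\,T^{-0.96}e^{-(217/T)^{0.48}} .$$

On 200–450 K, the first term contributes more than $1.8$ to $T\sigma'(T)$ and the second more than $-0.07$. Thus $\sigma$ increases, with $\sigma(200)\approx1.04$ and $\sigma(407)\approx4.75$. With $A_m=10^{-12}\ {\rm m}^2$, this gives $R_{\rm off}\le300\ \Omega$, or $250\ \Omega$ for $D=25$ nm.

The electron mobility in the beam is at most

$$88(2/3)^{-0.57}+1251.81(2/3)^{-2.33}<3335\ {\rm cm^2\,V^{-1}\,s^{-1}} .$$

For a doping of $10^{22}\ {\rm m}^{-3}$, we get $\mu\ge1.87\times10^{-3}\ \Omega\,$m. With $A=2.16\times10^{-12}\ {\rm m}^2$, it follows that $r\ge1.25\times10^5\ \Omega$, and $r\ge2.5\times10^5\ \Omega$ for $L=300\ \mu$m. For $L_0=0.05$ H and $C_0=500$ pF, the overdamping threshold is only $2\times10^4\ \Omega$.

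The beam frequency lies between $1.6\times10^5$ and $6.5\times10^5\ {\rm s}^{-1}$. With $Q=10^4$, we have $\gamma\ge16\ {\rm s}^{-1}$ and $X<8\times10^4\ \Omega$.

For $B=0.5$ T and $\rho=2330\ {\rm kg/m^3}$, the coupling printed in [14] gives $b<2\times10^{-5}$ in SI units. Taking the Lorentz force per unit length instead removes the factor $L$ and gives $b<0.062\ {\rm s}^{-1}$. In either case $\eta<0.03$, $r_*>1.2\times10^5\ \Omega$, and

$$\Gamma\le\frac{300}{0.97}\left(4\times10^{-4}+9.6\times10^{-4}\right)<0.43 .$$

## References

1. K. L. Ekinci and M. L. Roukes, *Rev. Sci. Instrum.* **76**, 061101 (2005).
2. L. O. Chua, *IEEE Trans. Circuit Theory* **18**, 507 (1971).
3. D. B. Strukov, G. S. Snider, D. R. Stewart and R. S. Williams, *Nature* **453**, 80 (2008).
4. B. Muthuswamy and L. O. Chua, *Int. J. Bifurcation Chaos* **20**, 1567 (2010).
5. A. Buscarino, L. Fortuna, M. Frasca and L. V. Gambuzza, *Chaos* **22**, 023136 (2012).
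6. Z. Galias, *Int. J. Bifurcation Chaos* **24**, 1450104 (2014).
7. T. Driscoll, Y. V. Pershin, D. N. Basov and M. Di Ventra, "Chaotic memristor," arXiv:1101.4618.
8. Y. N. Joglekar and S. J. Wolf, *Eur. J. Phys.* **30**, 661 (2009).
9. L. Chen et al., "Complex dynamical behavior in memristor–capacitor systems," *Nonlinear Dyn.* **98** (2019).
10. Q. Xu, Q. Zhang, B. Bao and Y. Hu, *IEEE Access* **5**, 21039 (2017).
11. L. A. Meneghetti Jr. et al., "Beyond impedance additivity: a systematic nonlinear perspective on memristor associations," arXiv:2609.10194.
12. M. Di Marco, M. Forti, L. Pancioni, G. Innocenti and A. Tesi, "Mixed potential for nonlinear RLC circuits with memristors," arXiv:2606.04638.
13. N. G. Koudafokê, T. Njougouo, H. A. Cerdeira and C. H. Miwadinou, "Characterization of chaotic and homogeneous coexisting dynamics of a memristive thermo-controlled MEMS," arXiv:2605.29614.
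14. N. G. Koudafokê, T. Njougouo, H. A. Cerdeira and C. H. Miwadinou, "Thermal control of hysteresis and deterministic chaos in a memristive MEMS resonator," arXiv:2608.02853.
15. M. A. Krasnosel'skii and A. V. Pokrovskii, *Systems with Hysteresis* (Springer, 1989).
16. H. Logemann and E. P. Ryan, *ESAIM Control Optim. Calc. Var.* **9**, 169 (2003).
17. F. Corinto, M. Forti and L. O. Chua, *Nonlinear Circuits and Systems with Memristors* (Springer, 2021).
18. L. O. Chua and D. N. Green, "A qualitative analysis of the behavior of dynamic nonlinear networks: steady-state solutions of nonautonomous networks," *IEEE Trans. Circuits Syst.* **23** (1976).
19. H. E. Nusse and J. A. Yorke, *Int. J. Bifurcation Chaos* **5**, 189 (1995).
20. M. Misiurewicz and W. Szlenk, *Studia Math.* **67**, 45 (1980).
21. M. Misiurewicz and P. Zgliczyński, *Int. J. Bifurcation Chaos* **11**, 1443 (2001).
22. Z. Biolek, D. Biolek and V. Biolková, *IEEE Trans. Circuits Syst. II* **59**, 607 (2012).
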